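\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ND}{N^{\mathrm D}}
\newcommand{\NN}{N^{\mathrm N}}
\newcommand{\ba}{\mathbf a}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Homogenized Weyl asymptotics for singular metrics with a rough boundary degeneracy exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
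Let $X$ be a compact manifold of dimension $n+1$ with boundary $M$, and let $g=u^{-\alpha}\bar g$, where $u$ is a boundary defining function and $\alpha$ is a function on $M$ with $0\leq\alpha\leq b<2$. Colin de Verdi\`ere, Dietze and Tr\'elat found the Weyl asymptotics of $\triangle_g$ for $C^1$ data. For rough exponents their formula can be wrong by an unbounded factor. We prove that the leading term is then a truncated volume of another metric, obtained by homogenizing $g$ along $M$.

On surfaces this holds for every measurable exponent. In higher dimension it holds when $\alpha$ has modulus of continuity $o(\ln\ln(1/r)/\ln(1/r))$, and $o$ cannot be replaced by $O$. In the supercritical regime a set of energies of logarithmic density zero is excluded, and we show that an exceptional set is unavoidable. Finally, in every dimension we find the exact range in which the classical Weyl law holds for all measurable exponents. It involves a second critical value, $4/(n^2+n+2)$.
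\end{abstract}

\section{Introduction and main results}

\subsection{Setting}

Let $X$ be a smooth compact manifold of dimension $n+1\geq2$, with boundary $M$ and a collar $[0,1]_u\times M$. Outside the collar we put $u=1$. Let $\bar g$ be a continuous Riemannian metric on $X$, let $\alpha:M\to[0,2)$ be measurable, and set
$$
g=u^{-\alpha}\bar g,\qquad b=\operatorname{ess\,sup}\alpha .
$$
We always assume $b<2$, and we use the notation
$$
k=\frac{n-1}2,\quad p=\frac{n+1}2,\quad \alpha_c=\frac2{n+1},\quad
\kappa=\frac n{2-b},\quad \rho=\lambda^{-\frac1{2-b}},\quad T=\ln\frac1\rho .
$$
Thus $\kappa>p$ if and only if $b>\alpha_c$. The Friedrichs Laplacian $\triangle_g$ is defined by the form and the norm
$$
q(f)=\int_X u^{-k\alpha}|df|_{\bar g}^2\,d\vol_{\bar g},\qquad
\|f\|^2=\int_X u^{-p\alpha}f^2\,d\vol_{\bar g},
$$
with core $C_0^\infty(X\setminus M)$. Its spectrum is discrete by Lemma \ref{le:aniso} below. Let $N(\lambda)$ be the number of its eigenvalues smaller than $\lambda$.

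Let $\gamma_n$ be $(2\pi)^{-n}$ times the volume of the unit ball of $\R^n$. For $\beta>2/n$, let $A(\beta,n)=\gamma_n\sum_i\nu_i^{-n(2+\beta)/4}$, where the $\nu_i$ are the eigenvalues of $-\partial_x^2+\frac{\beta n(\beta n+4)}{16x^2}+x^\beta$ on $(0,+\infty)$. For $y\in M$ put $\beta(y)=\frac{2\alpha(y)}{2-\alpha(y)}$ and $h_0=\big(\frac2{(2-\alpha)|du|_{\bar g}}\big)^{\beta(y)}\bar g|_{TM}$. Our starting point is the following result.

\begin{theorem}[\cite{CDT}]\label{th:CDT}
If $\alpha$ and $\bar g$ are $C^1$, then $N(\lambda)\sim W(\lambda)$, where
$$
W(\lambda)=\begin{cases}
\displaystyle\int_{\{\alpha\geq\bar\alpha\}}A(\beta(y),n)\,\lambda^{\frac n{2-\alpha(y)}}\,d\vol_{h_0}(y)&\text{if }b>\alpha_c,\\[3mm]
\gamma_{n+1}\lambda^p\,\vol_g\big(\{\dist(\cdot,M)\geq\lambda^{-1/2}\}\big)&\text{if }b\leq\alpha_c,
\end{cases}
$$
and $\bar\alpha$ is any number in $(\alpha_c,b)$.
\end{theorem}

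\subsection{Main results}

Theorem \ref{th:CDT} is proved by freezing $\alpha$ on cells larger than the wavelength. We study exponents for which this is impossible, because $u^{-\alpha}$ oscillates strongly below the wavelength.

Write $M$ as a finite union of smoothly embedded cubes $[0,1]^n_y$ with disjoint interiors, for instance by cutting each simplex of a smooth triangulation into $n+1$ cubes. This defines dyadic cubes $Q\subset M$. We denote by $s_Q$ the side of $Q$ and by $\langle\cdot\rangle_Q$ the mean over $Q$. For a height $v\in(0,1]$, a Euclidean metric $G$ on $\R^{n+1}$ and a covector $\xi\in\R^{n+1}$, set
\begin{equation}\label{eq:cell}
m(Q,v)=\langle v^{-p\alpha}\rangle_Q,\qquad
\ba(Q,v,G)(\xi)=\min_{\varphi\in H^1_0(Q)}\big\langle v^{-k\alpha}|\xi+d\varphi|_G^2\big\rangle_Q .
\end{equation}
The second quantity is a positive definite quadratic form in $\xi$.

\begin{definition}
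The \emph{homogenized metric} $\hat g$ is given at a point $(u,y)$ of the collar by
$$
|\xi|_{\hat g}^2=\frac{\ba(Q,u,\bar g(u,y))(\xi)}{m(Q,u)},
$$
where $Q$ is the dyadic cube containing $y$ with $s_Q/2<\ell\leq s_Q$. Here $\ell=u$ if $b>\alpha_c$, and $\ell$ is the local wavelength $\lambda^{-1/2}u^{\alpha(y)/2}$ if $b=\alpha_c$ and $n\geq2$. In the remaining cases, and outside the collar, $\hat g=g$. In the collar we also set
$$
\hat x=\frac{2u}{(2-b)\,|du|_{\hat g}} .
$$
\end{definition}

The function $\hat x$ plays the role of the distance to $M$. On a surface with $b>\alpha_c=1$, we simply have $\hat g=\langle u^{-\alpha}\rangle_Q\,\bar g$. Our assumption is
\begin{equation}\label{H}\tag{H}
n=1,\quad\text{or}\quad \alpha\text{ has modulus of continuity }\ o\Big(\frac{\ln\ln(1/r)}{\ln(1/r)}\Big)\ \text{ as }r\to0 .
\end{equation}
On surfaces, nothing is required beyond measurability. We say that $\mathcal E\subset(1,+\infty)$ has logarithmic density zero if $\int_{\mathcal E\cap(1,t)}d\lambda/\lambda=o(\ln t)$. From now on, $\beta=\frac{2b}{2-b}$.

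\begin{theorem}\label{th:main}
Assume \eqref{H}.
\begin{enumerate}
\item If $b>\alpha_c$, there is a set $\mathcal E$ of logarithmic density zero such that, as $\lambda\to+\infty$ outside $\mathcal E$,
$$
N(\lambda)\sim\hW(\lambda):=\Big(\frac{n\beta}2-1\Big)A(\beta,n)\,\lambda^p\,\vol_{\hat g}\big(\{\hat x\geq\lambda^{-1/2}\}\big).
$$
\item If $b\leq\alpha_c$, then, as $\lambda\to+\infty$,
$$
N(\lambda)\sim\hW(\lambda):=\gamma_{n+1}\,\lambda^p\,\vol_{\hat g}\big(\{u\geq\rho\}\big).
$$
\end{enumerate}
\end{theorem}

This contains Theorem \ref{th:CDT}: for H\"older exponents, $\hW\sim W$ and $\mathcal E$ is empty (Remark \ref{rem:holder}). In general, the homogenization, the exceptional set and the restriction in dimension $n\geq2$ are all needed.

\begin{theorem}\label{th:sharp}
Suppose that $\bar g$ is Euclidean over one of the cubes composing $M$.
\begin{enumerate}
\item If $n=1$ and $b>\alpha_c$, there is an exponent with $\hW/W\to0$. If $n\geq2$ and $b\geq\alpha_c$, there is an exponent satisfying \eqref{H} with $\hW/W\to+\infty$.
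\item If $b>\alpha_c$, there is an exponent satisfying \eqref{H} such that $N/\hW$ does not tend to $1$.
\item If $n\geq2$ and $b\geq\alpha_c$, there is an exponent with modulus of continuity $O(\ln\ln(1/r)/\ln(1/r))$ such that $N/\hW\to+\infty$.
\end{enumerate}
\end{theorem}

The last result concerns measurable exponents in any dimension.

\begin{theorem}\label{th:meas}
Let $0\leq a<b<2$, and set
$$
\theta=\frac{n+1}2\,b+\frac{n(n-1)}4\,(b-a),\qquad
\Theta(\lambda)=\lambda^p\int_\rho^1u^{-\theta}\,du .
$$
\begin{enumerate}
\item For every measurable $\alpha:M\to[a,b]$ we have $N=O(\Theta)$. If $\theta<1$, then $N(\lambda)\sim\gamma_{n+1}\vol_g(X)\lambda^p$.
\item If $\theta\geq1$, then for every positive function $e(\lambda)\to0$ there is a measurable $\alpha:M\to\{a,b\}$ such that $N/(e\Theta)$ is unbounded as $\lambda\to+\infty$.
\end{enumerate}
\end{theorem}

So the classical Weyl law holds for all measurable exponents with values in $[a,b]$ if and only if $\theta<1$. For $a=0$ this reads $b<4/(n^2+n+2)$. For example, if $n=2$ and $\frac12<b<\frac23$, the volume is finite, yet $N$ can exceed a higher power of $\lambda$ than $\lambda^{3/2}$ along a sequence.

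\paragraph{Novelty and comparison with the literature.}
Constant exponents go back to \cite{VS}; explicit constants and the application to gas giants are in \cite{CDHT}. Truncated-volume laws under curvature assumptions are proved in \cite{CPR}. The closest work is \cite{CDT}, which asks whether the $C^1$ assumptions can be lowered. Operators of H\"older variable order on an interval are treated in \cite{KN}. In all these works the leading term is computed from pointwise values of the coefficients. The same is true for nonsingular measurable metrics \cite{BS,BNR}. Here the boundary amplifies the oscillations of $\alpha$ by $\ln(1/u)$, and a cell problem enters the leading term.

Several tools are borrowed. The subadditive cell energy \eqref{eq:cell} is that of \cite{DM}, and deducing homogenization from its near additivity follows the approach presented in \cite{AKM}. Counting nonuniform scales by entropy is a familiar device in fractal geometry, see \cite{HS}. Lemma \ref{le:square} uses the partition method of Birman and Solomyak. The examples of Section \ref{sec:resonant} are modelled on double-porosity media \cite{ADH}.

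\subsection{Resonant scales}

This subsection is heuristic and the proofs do not use it. An oscillation much finer than the wavelength is averaged, and a much coarser one is resolved. Only oscillations at the scale of the wavelength escape $\hat g$. Each such scale uses up part of a monotone quantity, so there are few of them. In the critical regime many wavelengths contribute to each $N(\lambda)$ and the resonant ones are negligible. In the supercritical regime essentially one wavelength contributes at each point of $M$, which explains $\mathcal E$. For $n\geq2$, a resonance can multiply the local count by a power of the contrast of $u^{-k\alpha}$. Once this contrast is a large power of $\ln\lambda$, there is room in $M$ for a dominant resonance at every energy. On surfaces $k=0$ and there is no contrast.

\section{Proof of Theorem \ref{th:main}}

\paragraph{Strategy of the proof.}
We call a cube regular if the quantities \eqref{eq:cell} are almost constant over many generations of its subcubes. Above a regular cube, $g$ may be replaced by $\hat g$ (Section \ref{sec:regular}). We show that most of the relevant cubes are regular, by a martingale argument if $n\geq2$ and by convexity if $n=1$. The remaining region is controlled by Hardy's inequality. The case $b<\alpha_c$ is simpler and is treated in Section \ref{sec:meas}.

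\paragraph{Small parameters used in the proof.}
The contrast is measured by
$$
\Lambda=2+\sup\big\{s_Q^{-(n-1)\osc_Q\alpha}\ :\ s_Q\geq\rho^2\big\}.
$$
Under \eqref{H} we have $\Lambda=T^{o(1)}$, and $\Lambda=3$ if $n=1$. We use two more functions of $\lambda$, namely $R$ and $\eta=2^{-L}$ with $L$ an integer, such that
\begin{equation}\label{eq:hier}
R\to+\infty,\qquad\Lambda=R^{o(1)},\qquad R=\eta^{-o(1)},\qquad\eta^{-1}=T^{o(1)}.
\end{equation}
The positive constants $C,c$ do not depend on $\lambda$, on the cubes or on the small parameters, and $\Lambda^{O(1)}$ is a quantity between $\Lambda^{-C}$ and $\Lambda^C$.

\subsection{Hardy's inequality and localization}

For an open set $\Omega$, let $\ND_\Omega(\lambda)$ and $\NN_\Omega(\lambda)$ be the maximal dimension of a space of Lipschitz functions on $\Omega$ on which the Rayleigh quotient is smaller than $\lambda$. The functions have compact support in the first case and vanish near $M$ in the second. We use Dirichlet-Neumann bracketing freely, and also the fact that $K^{-1}g_1\leq g_2\leq Kg_1$ changes Rayleigh quotients by at most a factor $K^{n+2}$.

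On a compact manifold with smooth boundary, the classical Weyl law holds for every measurable metric comparable to a smooth one (\cite{BS}, \cite[Corollary 1.2]{BNR}). Hence, for fixed $v\in(0,1]$ and both boundary conditions,
\begin{equation}\label{eq:int}
N_{\{u\geq v\}}^{\mathrm{D/N}}(\lambda)=\big(\gamma_{n+1}\vol_g(\{u\geq v\})+o(1)\big)\lambda^p .
\end{equation}
It therefore suffices to study the collars $X_v=(0,v)\times M$.

If $r\geq0$ and $f$ vanishes near $0$, an integration by parts gives $(r+1)\int_0^vu^{-r-2}f^2\leq2\int_0^vu^{-r-1}ff'$. So $\int_0^vu^{-r-2}f^2\leq4\int_0^vu^{-r}f'^2$. Taking $r=k\alpha(y)$ on each line, we get, with no regularity assumption,
\begin{equation}\label{eq:hardy}
\int_{(0,v)\times F}u^{\alpha-2}f^2\,d\vol_g\leq C\int_{(0,v)\times F}|df|_g^2\,d\vol_g\qquad(F\subset M\text{ measurable}).
\end{equation}
For $Y\subset X_v$, let $N^Y(\lambda)$ be defined like $\NN_{X_v}(\lambda)$, with $\int_Yf^2d\vol_g$ in the denominator. Unless stated otherwise, $v=1$.

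\begin{lemma}\label{le:loc}
Let $\eps>0$ be small. Let $Z_i\subset X_1$ be disjoint open sets and let $\chi_i\in C_0^\infty(Z_i;[0,1])$ satisfy $|d\chi_i|_g^2\leq\eps^2(u^{\alpha-2}+\lambda)$. If $Y$ contains $X_1\setminus\bigcup_i\{\chi_i=1\}$, then
$$
\NN_{X_1}(\lambda)\leq\sum_i\ND_{Z_i}\big((1+C\eps)\lambda\big)+N^Y(\lambda/\eps).
$$
\end{lemma}

\begin{proof}
A space on which $q(f)<\lambda\|f\|^2$ has a subspace of codimension at most $N^Y(\lambda/\eps)$ on which $\int_Yf^2d\vol_g\leq\eps q(f)/\lambda\leq\eps\|f\|^2$. There $\sum\|\chi_if\|^2\geq(1-\eps)\|f\|^2$, while \eqref{eq:hardy} gives $\sum q(\chi_if)\leq(1+\eps)q(f)+2\eps(Cq(f)+\lambda\|f\|^2)$.
\end{proof}

\begin{lemma}\label{le:square}
Let $F=F(y)\geq0$ be bounded on the square $(0,1)_u\times(0,1)_y$. Then $\int Ff^2\leq C\|F\|_1\|f\|_{H^1}^2$. Moreover $\int Ff^2\leq\int|\nabla f|^2$ on a subspace of $H^1$ of codimension at most $1+C\|F\|_1$.
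\end{lemma}

\begin{proof}
On an interval $J$ we have $\sup f^2\leq2|J|\int f'^2+2|J|^{-1}\int f^2$. This gives the first claim. With Poincar\'e's inequality it also gives
$\int_{I\times J}Ff^2\leq C|J|\int_JF\int_{I\times J}|\nabla f|^2$
when $|I|\leq2|J|$ and $f$ has mean zero on $I\times J$. If $\|F\|_1\leq c$, one linear condition suffices. Otherwise cover $(0,1)$, with multiplicity at most two, by intervals with $|J|\int_JF=c$: take consecutive ones, and a last one ending at $1$. Cut $(0,1)\times J$ into $\lfloor1/|J|\rfloor$ equal rectangles and impose mean zero on each. The number of conditions is at most $\sum1/|J|\leq2\|F\|_1/c$.
\end{proof}

The collar is tiled by the Whitney boxes $S_Q=(s_Q/2,s_Q)\times Q$. We set
$$
t_Q=\lambda\,s_Q^2\,m(Q,s_Q)^{1/p},\qquad\text{so that}\qquad t_Q^p\asymp\lambda^p\vol_g(S_Q),\quad t_Q\leq\lambda s_Q^{2-b}.
$$

\begin{lemma}\label{le:whitney}
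Let $v$ be a power of $2$, let $Y\subset X_v$ be a union of Whitney boxes, and let $1\leq E\leq T$. For large $\lambda$,
$$
N^Y(E\lambda)\leq(E\Lambda)^C\sum\big\{t_Q^p\ :\ S_Q\subset Y,\ t_Q\geq(E\Lambda)^{-C}\big\}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:hardy}, the form is at least $c\sum_Q\int_{S_Q}(|df|_g^2+u^{\alpha-2}f^2)\,d\vol_g$, and we may count box by box. If $s_Q<\rho^2$, then $cu^{\alpha-2}\geq E\lambda$ and the box contributes nothing. Rescale any other box to unit size. If $n\geq2$, we are counting the solutions of $\|f\|_{H^1}^2<E\Lambda^Ct_Q\|f\|_2^2$, and the bound is clear. If $n=1$, the right-hand side is instead $\int Ff^2$ with $\|F\|_1\leq CEt_Q$, and we apply Lemma \ref{le:square}.
\end{proof}

\subsection{Regular cubes}\label{sec:regular}

Let $\mathcal K$ be the compact set of the values taken by $\bar g$ in our charts.

\begin{definition}
A dyadic cube $Q$ is \emph{$\eta$-regular at height $v$} if, for all $G\in\mathcal K$ and all dyadic $Q'\subset Q$ with $s_{Q'}\geq\eta s_Q$, the quantities $m(Q',v)$ and $\ba(Q',v,G)$ are within a factor $e^{\eta^2}$ of $m(Q,v)$ and $\ba(Q,v,G)$.
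\end{definition}

The next lemma, proved in Appendix \ref{app:hom}, is stated after rescaling. Its constants are polynomial in the contrast, which is what lets us reach the modulus in \eqref{H}.

\begin{lemma}\label{le:hom}
Let $H\geq2$, $Q=(0,1)^n$ and $\Omega=I\times Q$ with $|I|\leq1$. Let $Z\subset\Omega$ be open and at distance at least $1/H$ from $\partial\Omega$. Let $\mathbf A(y)$ be a symmetric matrix of size $n+1$ with $H^{-1}\leq\mathbf A\leq H$. Let $\ba(Q')$ be the matrix of the form $\xi\mapsto\min_{H^1_0(Q')}\langle\mathbf A(\xi+\nabla\varphi)\cdot(\xi+\nabla\varphi)\rangle_{Q'}$. Let $\phi(u)\geq H^{-1}$ with $\|\phi\|_{C^2}\leq H$, and let $\varrho,\bar\varrho$ be positive and bounded, with $\bar\varrho\leq H$. Assume that $|\ba(Q')-\ba(Q)|\leq H\eta^2$ for the dyadic subcubes of side $\eta$, and that
\begin{equation}\label{eq:mass}
\Big|\int(\varrho-\bar\varrho)f^2\Big|\leq H\eta\|f\|_{H^1}^2\qquad(f\in H^1_0(\Omega)).
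\end{equation}
Let $N$ and $\bar N$ be the Dirichlet counting functions of
$$
\frac{\int\phi\,\mathbf A\nabla f\cdot\nabla f}{\int\varrho f^2}\qquad\text{and}\qquad
\frac{\int\phi\,\ba(Q)\nabla f\cdot\nabla f}{\int\bar\varrho f^2}.
$$
There are $C,c>0$ depending only on $n$ such that, if $\eps=H^C\eta^c\leq1$ and $0<E\leq H$, then
$N_Z(E)\leq\bar N_\Omega((1+\eps)E)$ and $\bar N_Z(E)\leq N_\Omega((1+\eps)E)$.
\end{lemma}

\begin{remark}\label{rem:mass}
Condition \eqref{eq:mass} holds, with $CH$ in place of $H$, in two situations. The first is when $\varrho\leq H$ and, for each $u$, the means of $\varrho(u,\cdot)$ on the subcubes of side $\eta$ are within $H\eta$ of $\bar\varrho=\bar\varrho(u)$. Then apply the $L^1$ Poincar\'e inequality to $f^2$ on each subcube. The second is when $n=1$ and $|\int_0^y(\varrho-\bar\varrho)\,dy'|\leq H\eta$. Then integrate by parts in $y$. No bound on $\varrho$ is used in the second situation.
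\end{remark}

A \emph{column} is a dyadic cube $P$ with $\lambda^{-3/10}\leq s_P\leq\lambda^{-1/5}$. We write $b_P=\sup_P\alpha$. If $n\geq2$, then $T\osc_P\alpha\leq C\ln\Lambda$, so $u^{-\alpha}=\Lambda^{O(1)}u^{-b_P}$ on $[\rho^2,1]\times P$.

\begin{lemma}\label{le:mart}
Let $n\geq2$ and let $P$ be a column. Let $\pi_j(P)$ be the proportion of the cubes $Q\subset P$ of side $2^{-j}$ that fail to be $\eta$-regular at some height in $[\rho^2,1]$. Then $\sum_j\pi_j(P)\leq(\Lambda/\eta)^C$.
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $\alpha-b_P$ in \eqref{eq:cell} does not affect regularity. Fix $v$, $G$ and a unit covector $\xi$. Let $U_j$ be the function on $P$ equal to $\ba(Q,v,G)(\xi)$ on each cube $Q$ of side $2^{-j}$. The minimizers on the children of $Q$ glue to a competitor on $Q$, so $(U_j)$ is a submartingale. Since $0<U_j\leq\Lambda^C$,
$$
\sum_j\langle(U_{j+1}-U_j)^2\rangle_P\leq\sum_j\langle U_{j+1}^2-U_j^2\rangle_P\leq\Lambda^C .
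$$
The same holds for the martingale defined by $m$. All these quantities are at least $\Lambda^{-C}$, and they are $\Lambda^C$-Lipschitz in the parameters $(T^{-1}\ln v,G,\xi)$. Take a sufficiently fine net of parameters, with $(\Lambda/\eta)^C$ elements. If $Q$ is not regular, then for some element of the net one of the next $L$ increments exceeds $(\eta/\Lambda)^C$ in absolute value on a subcube of $Q$ of relative measure at least $\eta^n$. Each increment is used for at most $L$ values of $j$. Summing over the net proves the lemma.
\end{proof}

\subsection{Selection of the energies}

In this subsection and the next, $b>\alpha_c$. Set
$$
\Phi(\lambda)=\sum_{t_Q\geq1}t_Q^p .
$$
We call $Q$ \emph{good} if $s_Q\leq\eta$, if $Q$ is $\eta$-regular at height $s_Q$, and if
$$
b-\alpha\leq\eta\ \text{ on }Q\quad(n\geq2),\qquad\quad
\langle(b-\alpha)s_Q^{-\alpha}\rangle_Q\leq\eta\,\langle s_Q^{-\alpha}\rangle_Q\quad(n=1).
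$$

\begin{proposition}\label{pr:select}
We have $\Phi(\lambda)=\lambda^{\kappa+o(1)}$. There are a set $\mathcal E$ of logarithmic density zero and parameters $R,\eta$ such that, as $\lambda\to+\infty$ outside $\mathcal E$, \eqref{eq:hier} holds and
\begin{enumerate}
\item[(a)] $\Phi(\lambda/R)\leq R^{-\kappa+o(1)}\Phi(\lambda)$;
\item[(b)] at most $3\eta\,\Phi(\lambda)$ cubes with $t_Q\geq\eta$ are not good.
\end{enumerate}
\end{proposition}

The bound $\Phi\leq C\lambda^\kappa$ follows from $t_Q\leq\lambda s_Q^{2-b}$ by summing a geometric series. Note also that at most $\Phi/K$ cubes have $t_Q>K\geq1$.

\begin{proof}[Proof for $n\geq2$.]
Consider the window $i^{4/3}\leq\ln\lambda<(i+1)^{4/3}$, whose length is comparable to $T^{1/4}$. On it we fix $R$ and $\eta$ as in \eqref{eq:hier}, and a partition of $M$ into columns. Cubes larger than the columns contribute $O(\lambda^{\kappa-c})$ to $\Phi$. Columns with $b-b_P>T^{-1/3}$ contribute at most $\lambda^\kappa e^{-cT^{2/3}}$. The same bounds hold for $\Phi(\lambda/\eta)$, and hence for the number of such cubes with $t_Q\geq\eta$.

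Call the other columns relevant. In a relevant column $t_Q=\Lambda^{O(1)}\lambda s_Q^{2-b_P}$ for $s_Q\geq\rho^2$, so the column contributes $\Lambda^{O(1)}w_P$ to $\Phi$, where $w_P=|P|\lambda^{n/(2-b_P)}$. By \eqref{H}, $b-\alpha\leq T^{-1/2}\ln T$ on a ball of radius $e^{-\sqrt T}$. Hence $\sum w_P\geq\lambda^\kappa\exp(-T^{1/2+o(1)})$, and everything outside the relevant columns is negligible. For relevant $P$, the number $\lambda^{-\kappa}w_P$ changes by a factor $1+o(1)$ when $\ln\lambda$ changes by $O(T^{1/4})$. This gives the order of $\Phi$, and (a).

In a relevant column $b-\alpha\leq\eta$, so a cube fails to be good only if it is not regular. A cube of side $2^{-j}$ with $\eta\leq t_Q\leq\eta^{-1}$ satisfies $|j-\frac{\log_2\lambda}{2-b_P}|\leq T^{o(1)}$, and $P$ contains at most $T^{o(1)}w_P$ cubes of that side. Let $B(\lambda)$ be the number of such cubes that are not good. Integrating over the window and using Lemma \ref{le:mart} at its right end, we find
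$$
\int\frac{B(\lambda)}{\Phi(\lambda)}\frac{d\lambda}\lambda\leq T^{o(1)}\max_P\sum_j\pi_j(P)\leq T^{o(1)} .
$$
So $\mathcal E=\{B>\eta\Phi\}$ has logarithmic measure at most $T^{o(1)}$ in the window. It has density zero, and (b) holds outside it.
\end{proof}

\begin{proof}[Proof for $n=1$.]
Here $t_Q=\lambda\langle s_Q^{2-\alpha}\rangle_Q$. Put $B=2^{2-b}>1$, so that $B^\kappa=2$, and
$$
F(t)=(\sqrt t-1)_+^2,\qquad\Psi(\lambda)=\sum_QF(t_Q).
$$
The function $F$ is convex and $1$-Lipschitz, and it is strictly convex on $[1,+\infty)$. Moreover $\Psi(\lambda)\leq\Phi(\lambda)\leq C\Psi(B\lambda)$. The mean of $t_Q$ over the intervals of length $s$ is at least $c_\eps\lambda s^{2-b+\eps}$. This is at least $4$ for some $s\leq C_\eps\lambda^{-1/(2-b+\eps)}$, and then $\Psi\geq1/s$ by Jensen's inequality. So $\Phi$ and $\Psi$ are $\lambda^{\kappa+o(1)}$.

If $Q_\pm$ are the children of $Q$, then
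$$
\tfrac12(Bt_{Q_+}+Bt_{Q_-})=t_Q-d_Q,\qquad d_Q=\lambda\big\langle(1-2^{\alpha-b})s_Q^{2-\alpha}\big\rangle_Q .
$$
Separating the set $\{\alpha\geq b-\eps\}$ from its complement, with $0<\eps<b-1$, we get $\sum_{t_Q\geq1}d_Q\leq\eps\Phi+C_\eps\lambda^\kappa\rho^\eps$. Hence
\begin{equation}\label{eq:d}
\sum_{t_Q\geq1}d_Q=o(\Phi(\lambda))=o(\Psi(B\lambda)).
\end{equation}
Let $J_Q(\lambda)=F(Bt_{Q_+})+F(Bt_{Q_-})-2F(t_Q-d_Q)\geq0$. Summing over $Q$ gives the almost monotonicity formula
\begin{equation}\label{eq:mono}
(1+o(1))\,\Psi(B\lambda)\geq2\Psi(\lambda)+\sum_QJ_Q(\lambda).
\end{equation}
Thus $e(\lambda)=\ln\frac{\Psi(B\lambda)}{2\Psi(\lambda)}\geq-o(1)$. Since $\ln(\lambda^{-\kappa}\Psi)=o(\ln\lambda)$, telescoping gives $\int^te(\lambda)\,d\lambda/\lambda=o(\ln t)$. So $\{|e|>\eps\}$ has logarithmic density zero for every $\eps>0$. By a diagonal argument there is a set $\mathcal E$ of density zero outside which $e(B^i\lambda)\to0$ for every fixed $i\in\Z$. Outside $\mathcal E$ we then have, using \eqref{eq:mono},
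\begin{equation}\label{eq:gap}
\Psi(B^i\lambda)\sim2^i\Psi(\lambda),\qquad\sum_QJ_Q(B^i\lambda)=o(\Phi(\lambda)).
\end{equation}
In particular $\Phi(\lambda/R)\leq CR^{-\kappa}\Phi(\lambda)$ for fixed $R$ and large $\lambda\notin\mathcal E$.

Fix $\delta>0$, and call $Q$ balanced if $d_Q\leq\delta t_Q$ and $|Bt_{Q_\pm}-t_Q|\leq2\delta t_Q$. Fix $K>1$ and $i$ with $B^i\geq8K$. Let $Q$ be unbalanced, with $K^{-1}\leq t_Q\leq K$. Either $d_Q>\delta/K$, or $B|t_{Q_+}-t_{Q_-}|\geq2\delta/K$. In the second case $J_Q(B^i\lambda)\geq c(K,\delta,i)>0$ by strict convexity, because $B^i(t_Q-d_Q)\geq B^it_Q/4\geq2$. By \eqref{eq:d} at $B^i\lambda$ and by \eqref{eq:gap}, there are $o(\Phi)$ such intervals. As $K$ is arbitrary, for each fixed $t>0$ there are $o(\Phi)$ unbalanced intervals with $t_Q\geq t$.

Now fix $\eta=2^{-L}$. Suppose that $Q$ and its descendants of the next $L$ generations are balanced. For such a descendant $Q'$, of generation $l$,
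$$
\lambda s_Q^2\,m(Q',s_Q)=B^l\lambda\big\langle2^{l(b-\alpha)}s_{Q'}^{2-\alpha}\big\rangle_{Q'}=B^l\big(t_{Q'}+O_L(d_{Q'})\big)=(1+O_L(\delta))\,t_Q .
$$
So $Q$ is good if $\delta$ is small in terms of $\eta$ and $s_Q\leq\eta$. If instead one of these intervals is unbalanced and $t_Q\geq\eta$, a largest unbalanced one has $t_{Q'}\geq c(\eta)$, and it arises from at most $L+1$ intervals $Q$. This proves (b) for fixed $\eta$ and large $\lambda\notin\mathcal E$. Finally let $\eta\to0$ slowly enough, and $R\to+\infty$ more slowly.
\end{proof}

\subsection{The case $b>\alpha_c$}

Let $G$ be a Euclidean metric. Choose $\mathbf e\in\R^n$ such that $\partial_u+\mathbf e\cdot\partial_y$ is $G$-orthogonal to $\R^n_y$. In the variables $x=\frac{2u^{1-b/2}}{(2-b)|du|_G}$ and $z=y-u\mathbf e$ we have
$$
u^{-b}G=dx^2+x^{-\beta}h
$$
for a Euclidean metric $h$ on $\R^n_z$. The following lemma is proved in Appendix \ref{app:model}.

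\begin{lemma}\label{le:model}
For this metric, let $Z=I\times Q$, where $I\Subset(0,+\infty)_u$ and $Q$ is any cube. Then $\ND_Z(\lambda)\leq A(\beta,n)\lambda^\kappa\vol_h(Q)$. The two sides are equivalent along any family of data for which $\lambda^{1/2}x(I)$ exhausts $(0,+\infty)$, $|\mathbf e|\sup I=o(s_Q)$, and the inradius of $Q$ for $\lambda^{2\kappa/n}h$ tends to $+\infty$.
\end{lemma}

\begin{proof}[Proof of the first item of Theorem \ref{th:main}.]
Let $\lambda\to+\infty$ outside $\mathcal E$.

\smallskip\noindent\emph{Step 1: choice of the cells.}
Let $Q$ be good, $s=s_Q$, and $\tau(u)=t_Q(u/s)^{2-b}$. Fix $C_0$. For $u$ and $s_{Q'}$ in $[R^{-C_0}s,s]$, with $Q'\subset Q$, we have
$$
m(Q',u)\sim(u/s)^{-pb}m(Q,s),\qquad\ba(Q',u,G)\sim(u/s)^{-kb}\ba(Q,s,G).
$$
This follows from regularity and from $0\leq1-(u/s)^{b-\alpha}\leq C_0(b-\alpha)\ln R$, the relative error being at most $R^C\eta$. Hence, on this range,
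\begin{equation}\label{eq:good}
t_{Q'}\sim\tau(s_{Q'}),\qquad\hat g\sim u^{-b}G_Q,
\end{equation}
for a Euclidean metric $G_Q$. If $s\geq\rho^2$, then $\lambda u^{-b}G_Q$ is within a factor $\Lambda^C$ of $\tau(u)u^{-2}(du^2+|dy|^2)$.

Let $\mathcal G$ be the family of good cubes $Q$ whose parent $Q^+$ is good and such that $t_Q\leq R^4<t_{Q^+}$. Then $t_Q\asymp R^4$. Let $Q^{(i)}$ be the set of points of $Q$ at distance more than $iR^{-1/4}s$ from $\partial Q$, and put
$$
\Omega_Q=\{R^{-4}<\tau<2R^3\}\times Q,\qquad Z_Q=\{R^{-3}<\tau<R^3\}\times Q^{(1)} .
$$
The $\Omega_Q$ are disjoint. Indeed, if $Q'\subsetneq Q$ and the two boxes meet, then $s_{Q'}\geq R^{-C}s$. By \eqref{eq:good}, $t_{Q'^+}\leq t_Q\leq R^4$, so $Q'\notin\mathcal G$.

Choose $\chi_Q\in C_0^\infty(Z_Q)$ equal to $1$ on $\{R^{-2}\leq\tau\leq R^2\}\times Q^{(2)}$, as a product of a function of $\ln\tau/\ln R$ and a function of $y$. Since $u\leq CR^{-1/2}s$ on $\Omega_Q$, we can achieve $|d\chi_Q|_{\bar g}\leq\eps/u$ with $\eps=C/\ln R$. Let $Y$ be the union of the Whitney boxes not contained in any set $\{\chi_Q=1\}$.

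\smallskip\noindent\emph{Step 2: the remaining region.}
Put $t_0=R^{-1/(8\kappa)}$ and $\Sigma=\sum_{Q\in\mathcal G}t_Q^\kappa$. We claim that
\begin{equation}\label{eq:rest}
\Sigma\asymp\Phi,\qquad\sum\{t_{Q'}^p\ :\ S_{Q'}\subset Y,\ t_{Q'}\geq t_0\}\leq R^{-c}\Phi .
\end{equation}
By (a), the cubes with $t_{Q'}\geq R$ contribute $R^p\Phi(\lambda/R)\leq R^{-c}\Phi$. Now let $t_0\leq t_{Q'}<R$, and consider $Q'$ and its first $\lceil\frac6{2-b}\log_2R\rceil$ ancestors. Since $t_{Q^+}\geq ct_Q$ for every cube, all of them have $t\geq R^{-C}\geq\eta$. By (b), the cubes $Q'$ for which one of them is not good contribute at most $R^C\eta\Phi$.

Otherwise \eqref{eq:good} shows that one of these ancestors, say $Q$, belongs to $\mathcal G$, and that $S_{Q'}\subset\{R^{-2}\leq\tau\leq R^2\}\times Q$. In this range, $Q$ has $(t_Q/\tau(\sigma))^\kappa$ subcubes of side $\sigma$, and their $t^p$ sum to $(1+o(1))t_Q^\kappa\tau(\sigma)^{p-\kappa}$. Since $\kappa>p$, this gives $\Sigma\asymp\Phi$. Only a proportion $O(R^{-1/4})$ of these subcubes have their box in $Y$. They contribute at most $CR^{-1/4}t_0^{-\kappa}\Sigma=CR^{-1/8}\Sigma$, and \eqref{eq:rest} follows.

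By Lemma \ref{le:whitney}, we deduce $N^Y(\lambda/\eps)\leq R^{-c}\Phi$. The contribution of $Y$ to $\hW$ obeys the same bound. Indeed, if $s_{Q'}\geq\rho^2$, then $\lambda\hat x^2=\Lambda^{O(1)}t_{Q'}$ on $S_{Q'}$ and $\lambda^p\vol_{\hat g}(S_{Q'})=\Lambda^{O(1)}t_{Q'}^p$. Smaller boxes do not contribute, because $|du+d\varphi|_G\geq c$ in \eqref{eq:cell} gives, for every measurable exponent,
\begin{equation}\label{eq:xhat}
\hat x\leq Cu^{1-b/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the cells.}
For $Q\in\mathcal G$, let $h$ be associated with $G_Q$ and let
$$
W_Q=A(\beta,n)\lambda^\kappa\vol_h(Q)=\Lambda^{O(1)}t_Q^\kappa .
$$
Since $(\frac{n\beta}2-1)\lambda^p\int_{\lambda^{-1/2}}^{+\infty}x^{-n\beta/2}dx=\lambda^\kappa$, \eqref{eq:good} shows that $\{\chi_Q=1\}$ contributes $(1+o(1))W_Q$ to $\hW$. As $\sum W_Q\geq R^{-o(1)}\Phi$, we get $\hW\sim\sum W_Q$.

On $\Omega_Q$ we freeze $\bar g$ at a value $G$. If $n\geq2$, we also replace $u^{-\alpha}$ by $(u/s)^{-b}s^{-\alpha}$. These changes multiply $g$ by $1+o(1)$. Rescale by $s$, include $\lambda$ in the mass, and divide both forms by $\sup_Qs^{-k\alpha}$. Lemma \ref{le:hom} then applies with $H=R^C$ and $\phi=u^{-kb}$, and the homogenized problem is that of $u^{-b}G_Q$. Condition \eqref{eq:mass} follows from Remark \ref{rem:mass}. For $n=1$, regularity bounds the primitive of $s^{-\alpha}/m(Q,s)-1$ by $C\eta$, and the factor $(u/s)^{b-\alpha}$ adds at most $C\eta\ln R$.

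Lemma \ref{le:model} applies to $Z_Q$ and to $\Omega_Q$, because $\lambda x^2=\Lambda^{O(1)}\tau$, $|\mathbf e|\leq\Lambda^C$, and the inradius is at least $\Lambda^{-C}R^2$. Therefore, uniformly in $Q$,
$$
\ND_{Z_Q}((1+C\eps)\lambda)\leq(1+o(1))W_Q,\qquad\ND_{\Omega_Q}(\lambda)\geq(1-o(1))W_Q .
$$
The complement of the collar contributes $O(\lambda^p)$. Lemma \ref{le:loc} and Dirichlet bracketing now give $N\sim\sum W_Q\sim\hW$.
\end{proof}

\subsection{The case $b=\alpha_c$, $n\geq2$}\label{sec:crit}

Choose $R,\eta$ as in \eqref{eq:hier}, partition $M$ into columns, and put $\delta_P=b-b_P$. A dyadic slab $(v,2v)\times P$ with $v\geq\rho^2$ has volume $\Lambda^{O(1)}|P|v^{p\delta_P}$, both for $g$ and for $\hat g$. Hence
$$
V_P:=\vol_{\hat g}((\rho,1)\times P)\geq\Lambda^{-C}|P|\,\frac T{1+\delta_PT}.
$$
Call a slab low if $\lambda v^{2-b_P}<R^4$. Low slabs have $v\leq\lambda^{-1/3}$, so they are unions of Whitney boxes. At most $C(\ln R+\delta_PT)$ of them lie above $\rho/R$. Their total volume is at most $\Lambda^C|P|(\ln R+\delta_PT)e^{-c\delta_PT}\leq T^{-1+o(1)}V_P$.

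Tile each of the other slabs by cubes $\Omega=I\times Q$ of dyadic side $s\asymp R\lambda^{-1/2}v^{b_P/2}$. Then $s\leq Cv/R$, and $\lambda g$ is within a factor $\Lambda^C$ of $R^2s^{-2}(du^2+|dy|^2)$. Keep $\Omega$ if $Q$ is $\eta$-regular at height $\inf I$.

If $v\geq e^{-\sqrt T}$, then $v^{-\osc_P\alpha}=1+o(\eta^2)$ and every cube is kept. If $b_P\geq b/2$, each value of $s$ occurs in a bounded number of slabs. By Lemma \ref{le:mart}, the discarded cubes then have volume at most
$$
T^{o(1)}|P|e^{-p\delta_P\sqrt T}\leq T^{-1/2+o(1)}V_P .
$$
If $b_P<b/2$, this bound holds for the whole region $v<e^{-\sqrt T}$.

In a kept cube, let $Z$ be the set of points at distance more than $sR^{-1/2}$ from $\partial\Omega$. Choose $\chi\in C_0^\infty(Z)$ equal to $1$ at distance more than $2sR^{-1/2}$, with $|d\chi|_g^2\leq\Lambda^C\lambda/R$. We apply Lemma \ref{le:loc} with $\eps=1/\ln R$ and $Y=Y_1\cup Y_2$, where $Y_1$ is the union of the low slabs and $Y_2$ consists of the discarded cubes and the margins. The set $Y_2$ is covered by disjoint cubes of side comparable to $sR^{-1/2}$ and of total volume at most $R^{-1/2+o(1)}\sum V_P$. Lemma \ref{le:whitney} for $Y_1$ and Neumann bracketing for $Y_2$ give
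$$
N^Y(\lambda/\eps)\leq N^{Y_1}(2\lambda/\eps)+N^{Y_2}(2\lambda/\eps)\leq R^{-1/2+o(1)}\lambda^p\sum_PV_P=o(\hW).
$$

On a kept cube we freeze $u$ and $\bar g$, at the price of a factor $1+o(1)$. There $\hat g$ is computed on subcubes of $Q$ of side $\Lambda^{O(1)}s/R\geq\eta s$, so it is constant up to a factor $1+o(1)$. By Lemma \ref{le:hom}, with $\phi=1$ and $H=R^C$, we may replace $g$ by this flat metric. For a flat parallelepiped, the Dirichlet counting function is at most $\gamma_{n+1}\lambda^p$ times the volume, by P\'olya's tiling argument. It is equivalent to this quantity when the inradius is much larger than $\lambda^{-1/2}$, as one sees by packing cubes. So $\ND_Z((1+C\eps)\lambda)$ is at most, and $\ND_\Omega(\lambda)$ at least, $(1+o(1))\gamma_{n+1}\lambda^p\vol_{\hat g}(\Omega)$. Summing and using \eqref{eq:int}, we obtain $N\sim\hW$.\qed

\begin{remark}\label{rem:holder}
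Let $\alpha$ be H\"older continuous. Then $\osc_P\alpha\leq\lambda^{-c}$, so all subcubes of columns are regular. The first proof of Proposition \ref{pr:select} then applies in every dimension and gives $\mathcal E=\emptyset$. Moreover $\hat g\sim g$ in the region that contributes. If $b>\alpha_c$, integration in $u$ gives $\hW\sim W$, since both integrals concentrate where $\alpha$ is close to $b$. If $b=\alpha_c$, then $\dist(\cdot,M)\asymp u^{1-\alpha/2}$, and the two truncations differ only within the low slabs. This recovers Theorem \ref{th:CDT}, under the weaker assumptions proposed in \cite{CDT}.
\end{remark}

\subsection{The case $b=\alpha_c$, $n=1$}

For $G\in\mathcal K$ and a bounded $F=F(y)\geq0$ on the unit square, let $\mathcal N(F)$ be the maximal dimension of a subspace of $H^1$, or of $H^1_0$, on which $\int|df|_G^2<\int Ff^2$.

\begin{lemma}\label{le:sq2}
Let $\bar F$ be the mean of $F$, and let $F_\sigma$ be its average on the dyadic intervals of length $\sigma$. If $\eps$ is small and $\sigma^2\|F\|_\infty\leq\eps^2$, then
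$$
\big|\mathcal N(F)-\gamma_2\sqrt{\det G}\,\bar F\big|\leq C\eps\bar F+C_\eps\big(1+\|F_\sigma-\bar F\|_1\big).
$$
\end{lemma}

\begin{proof}
The primitive of $F-F_\sigma$ vanishes at the multiples of $\sigma$ and is bounded by $\sigma F_\sigma$. Hence
$$
\Big|\int(F-F_\sigma)f^2\Big|\leq2\sigma\int F_\sigma|f\,\partial_yf|\leq\eps\int|\partial_yf|^2+\eps\int F_\sigma f^2,
$$
and $\mathcal N(F)$ lies between the two numbers $\mathcal N((1\pm C\eps)F_\sigma)$. We have $\mathcal N(F_1+F_2)\leq\mathcal N(F_1/(1-\eps))+\mathcal N(F_2/\eps)$. Apply this to multiples of $F_\sigma\leq\bar F+|F_\sigma-\bar F|$ and of $\bar F\leq F_\sigma+|F_\sigma-\bar F|$. We conclude with Lemma \ref{le:square} and the Weyl law for constants.
\end{proof}

Let $V=\vol_g(\{u\geq1/\lambda\})$ and $J=\log_2\lambda$. Fix a small $\eps$ and then a large integer $r_0$. The slab $2^{-i-1}<u<2^{-i}$ has volume comparable to $\int_M2^{-i(1-\alpha)}$, which is nonincreasing in $i$. So the slabs with $(1-\eps)J<i\leq J+C$ have total volume at most $C\eps V$. By Lemma \ref{le:whitney}, the collar formed by all slabs with $i>(1-\eps)J$ has at most $C\eps\lambda V$ Neumann eigenvalues below $\lambda$. On $\{u\geq2^{-r_0^2}\}$ we use \eqref{eq:int}.

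For $r_0^2\leq i\leq(1-\eps)J$ we work over one of the intervals $[0,1]$ composing $M$, and set
$$
j_i^-=\big\lfloor\tfrac{J+i}2-\log_2i\big\rfloor,\qquad j_i^+=\big\lceil\tfrac{J+i}2+\log_2i\big\rceil .
$$
Cut the $i$-th slab into squares of side $2^{-j_i^-}$. There are at most $\lambda/i^2$ of them, and on each of them $u$ and $\bar g$ are constant up to a factor $1+o(1)$. After rescaling, Lemma \ref{le:sq2} applies with $\sigma=2^{j_i^--j_i^+}$, because $\sigma^2\|F\|_\infty\leq2/i^2$. Let $E_j$ denote averaging on the dyadic intervals of length $2^{-j}$. By bracketing,
\begin{equation}\label{eq:n1}
|N-\gamma_2\lambda V|\leq C\eps\lambda V+C_\eps\lambda\Big(r_0^{-2}+\sum_ie_i\Big)+o(\lambda),
\end{equation}
where $e_i$ is the supremum of $\|(E_{j_i^+}-E_{j_i^-})u^{1-\alpha}\|_{L^1(dy)}$ over the heights $u$ of the slab. The sum also runs over the finitely many intervals composing $M$.

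Group the indices in blocks $r^2\leq i<(r+1)^2$. Put $f_r=2^{-r^2(1-\alpha)}\leq1$ and $\mu_r=\|f_r\|_1$. In the block, $f_{r+1}\leq u^{1-\alpha}\leq f_r$, so replacing $u^{1-\alpha}$ by $f_r$ changes $e_i$ by at most $2(\mu_r-\mu_{r+1})$. The entropy $H_j=\int E_jf_r\ln E_jf_r$ is nondecreasing in $j$ and lies in $[\mu_r\ln\mu_r,0]$. Pinsker's inequality gives
$$
\|(E_{j'}-E_j)f_r\|_1^2\leq2\mu_r(H_{j'}-H_j)\qquad(j'\geq j).
$$
Within a block, each integer lies in at most $C\ln r$ of the intervals $[j_i^-,j_i^+]$. By the Cauchy-Schwarz inequality,
$$
\sum_{i\text{ in the block}}\|(E_{j_i^+}-E_{j_i^-})f_r\|_1\leq C\mu_r\Big(r\ln r\,\ln\frac1{\mu_r}\Big)^{1/2}\leq C\mu_r\sqrt r\ln r+Cr^{-2},
$$
where we distinguish the cases $\mu_r\geq r^{-3}$ and $\mu_r<r^{-3}$. By monotonicity, $\sum_{r\leq\sqrt J}r\mu_r\leq CV$ and $r_0^2\mu_{r_0}\leq CV$. Summation by parts then bounds $\sum(2r+1)(\mu_r-\mu_{r+1})$ by $CV/r_0$. Since $V\geq c$, we obtain $\sum e_i\leq CVr_0^{-1/2}\ln r_0$. In \eqref{eq:n1}, let $\lambda\to+\infty$, then $r_0\to+\infty$, then $\eps\to0$.\qed

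\section{Proof of Theorem \ref{th:sharp}}

\subsection{Surfaces}

\emph{Item 1.} On each interval $[0,1]$ set $\alpha(y)=b-1/j(y)$, where $j(y)$ is the least $j\geq1$ such that the binary digit of rank $2^j$ of $y$ is $1$. The set $\{j(y)=j\}$ has measure $2^{-j}$. In a dyadic interval of length $2^{-i}$ its relative measure is at most $(i+1)2^{-j}$. With $K=2\sqrt{\ln2}$ we have $\sum_j2^{-j}e^{-t/j}=e^{-(K+o(1))\sqrt t}$. Hence
$t_Q\leq\lambda s_Q^{2-b}\exp(-(K+o(1))\sqrt{\ln(1/s_Q)})$, and summing over the generations gives
$$
\hW(\lambda)\leq C\Phi(C\lambda)\leq\lambda^\kappa e^{-(\kappa K+o(1))\sqrt T}.
$$
On the other hand $\lambda^{1/(2-\alpha)}\geq\lambda^\kappa e^{-\kappa(b-\alpha)T}$, so $W(\lambda)\geq\lambda^\kappa e^{-(\sqrt\kappa K+o(1))\sqrt T}$. Since $\kappa>1$, we get $\hW/W\to0$.

\smallskip\noindent
\emph{Item 2.} Let $1<b_1<b_2<\cdots$ tend to $b$, and let $P_i$ be disjoint dyadic intervals in the Euclidean chart. We set $\alpha=0$, except on $K_i\asymp s_i^{-1}/\ln(1/s_i)$ evenly spaced dyadic intervals of length $s_i$ in the middle half of $P_i$. On these \emph{teeth}, $\alpha=b_i$. The $s_i$ are chosen inductively.

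At step $i$, ignore the later teeth, but keep the number $b$ in the definition of $\hW$. Put $\lambda=Es_i^{b_i-2}$ with $E$ fixed, and let $s_i\to0$. For fixed $\eps>0$, the sum of the $t_Q\geq\eps$ is $o(K_i)$ once we remove the new teeth and their ancestors and descendants within a bounded number of generations. Indeed:
\begin{itemize}
\item the background and the earlier teeth contribute a smaller power of $1/s_i$;
\item the part of $t_Q$ due to the new teeth is $E(s_Q/s_i)^{2-b_i}$ if $Q$ lies in one of them, and $E(s_Q/s_i)^{1-b_i}$ if $Q$ contains exactly one;
\item the intervals containing several contribute $O((\lambda K_is_i)^{1/(2-b_i)})=o(K_i)$.
\end{itemize}
Hence $\hW=(w(E)+o(1))K_i$, where $w(E)$ is the contribution of an isolated tooth. The function $w$ is continuous, because $\hat x$ is strictly monotone in $u$ on each Whitney box. It vanishes for small $E$ and is unbounded.

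Let $E_0$ be the infimum of $\int|\nabla f|^2/\int_{0<y<1}u^{-b_i}f^2$ over the test functions on the half-plane. Choose $E\neq E_0$ with $\frac14<w(E)<\frac12$. If $E>E_0$, each tooth carries a test function, and $N\geq K_i$. If $E<E_0$, apply Lemma \ref{le:loc} with a fixed small $\eps$ and one box of size $O(s_i)$ around each tooth. The cutoffs exist because the hyperbolic half-plane is complete. The Dirichlet terms vanish, and Lemma \ref{le:whitney} gives $N=o(K_i)$. In both cases $|N/\hW-1|>\frac12$ for small $s_i$.

At this $\lambda$, the later teeth affect the above bounds only through finitely many means $m(Q,\cdot)$. The inequality therefore persists if their total length is small enough, which we arrange at the following steps.

\subsection{Higher dimensions}\label{sec:resonant}

Let $n\geq2$ and $b\geq\alpha_c$. Put $W_0=\lambda^\kappa$ if $b>\alpha_c$, and $W_0=T\lambda^\kappa$ if $b=\alpha_c$. Since $\dist(\cdot,M)\leq Cu^{1-b/2}$, we have $W\leq CW_0$. For a large $j_0$, place disjoint dyadic cubes $P_j$, $j\geq j_0$, of sides comparable to $j^{-2}$, along an edge of the Euclidean chart. Outside them we set $\alpha=b$. We use two choices of periods and amplitudes:
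$$
\text{(I)}\quad r_j=2^{-2^j},\ \ \eps_j=2^{-j}\sqrt j;\qquad\qquad
\text{(II)}\quad r_j=2^{-j},\ \ \eps_j=K\,\frac{\ln j}j .
$$
The exponents below have modulus of continuity at most $C\sup_j\eps_j\min(1,r/r_j)$. This is $O(\sqrt{\ln\ln(1/r)}/\ln(1/r))$ in case (I), and $O(\ln\ln(1/r)/\ln(1/r))$ in case (II).

\smallskip\noindent
\emph{Item 1.} Use (I), and set $\alpha=b-\eps_j\chi_j(y)\psi(y_1/r_j)$ on $P_j$. Here $\chi_j$ is a cutoff equal to $1$ on the middle half of $P_j$, and $\psi:\R\to[0,1]$ is Lipschitz, $1$-periodic, equal to $0$ on one interval and to $1$ on another.

Given $\lambda$, take the least $j$ with $r_j\leq\rho^2$, so that $2^j\asymp T$. Let $\rho\leq u\leq\rho^{1/2}$ and let $y$ lie in the middle quarter of $P_j$. The cube defining $\hat g(u,y)$ has side at least $\rho$. Hence $m\asymp u^{-pb}$ and $\ba(\xi)\leq Cu^{-kb}|\xi|^2$, so $\hat x\geq cu^{1-b/2}$. Choose a periodic $\varphi(y_1)$ such that $y_1+\varphi$ is locally constant where $\psi\neq1$, and cut it off within distance $r_j$ of the boundary of the cube. This gives
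$$
\ba(dy_1)\leq Cu^{-kb}(u^{k\eps_j}+\rho)\leq Cu^{-kb}e^{-c\sqrt j}.
$$
By Hadamard's inequality, the density of $\vol_{\hat g}$ is at least $ce^{c\sqrt j}u^{-pb}$. So $\hW\geq cj^{-2n}e^{c\sqrt j}W_0$, and $\hW/W\to+\infty$.

\smallskip\noindent
\emph{Items 2 and 3.} Let $\delta(z)$ be $16$ times the $\ell^\infty$ distance from $z\in[0,1]^n$ to the center. Let $\psi$ be $\Z^n$-periodic and affine in each variable on the dyadic cubes of side $1/16$. At their vertices, let $\psi=1$ if $\delta\in\{2,3\}$ and $\psi=0$ otherwise. Thus $\psi=0$ on an island $\{\delta\leq1\}$ and on a connected grid $\{\delta\geq4\}$, and $\psi=1$ on the shell $\{2\leq\delta\leq3\}$. On every dyadic cube the minimum of $\psi$ is attained at a vertex. Set $\alpha=b-\eps_j\psi(y/r_j)$ on $P_j$. We claim that, in both cases (I) and (II),
\begin{equation}\label{eq:Wup}
\hW\leq(\ln T)^CW_0 .
\end{equation}
By \eqref{eq:xhat}, only heights $u\geq c\rho$ matter. Let $Q$, of side $s$, be the cube defining $\hat g$. The cubes strictly containing some $P_j$ touch the edge, so they lie in a set of measure $O(s)$. On them $\hat g\leq Cu^{-b-k\osc_Q\alpha}\bar g$, and their contribution is $o(W_0)$. On cubes disjoint from all $P_j$, we have $\hat g=u^{-b}\bar g$. It remains to consider $Q\subset P_j$.

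If $s\geq r_j$, then for each coordinate direction a fixed proportion of the lines crossing $Q$ lie in the grid, because $n\geq2$. Jensen's inequality on these lines gives $\ba(\xi)\geq cu^{-kb}|\xi|^2$, hence $\hat g\leq Cu^{-b}\bar g$.

If $s<r_j$, then $s\ln(1/u)\leq Cr_j\ln(1/r_j)$ and $\eps_j\ln(1/r_j)\leq C\ln T$. So $\alpha\ln u$ is $(C\ln T/s)$-Lipschitz on $Q$, and $u^{-k\alpha}$ is comparable to its maximum on a corner cube $Q'$ of side $s/\ln T$. Every $\varphi\in H^1_0(Q)$ vanishes on two nonparallel faces of $Q'$, and no nonzero linear function of $y$ is constant on both. By Poincar\'e's inequality and scaling, $\langle|\xi+d\varphi|^2\rangle_{Q'}\geq c|\xi|^2$. Hence $\hat g\leq C(\ln T)^nu^{-b}\bar g$. This proves \eqref{eq:Wup}.

Now let $v=C_1\rho$ with $C_1$ large. In each period cell of $P_j$, take the product of a bump function of $u\in(v,2v)$ with a function of $y$ equal to $1$ on $\{\delta\leq2\}$ and to $0$ on $\{\delta\geq3\}$. Its Rayleigh quotient is at most $Cv^b(v^{-2}+r_j^{-2}v^{k\eps_j})$. Therefore
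$$
N(\lambda)\geq cj^{-2n}r_j^{-n}\qquad\text{whenever}\quad r_j\geq v^{1+k\eps_j/2}.
$$
In case (I), choose $\lambda$ so that equality holds in this condition. Then $\ln T\asymp j$ and $N\geq cj^{-2n}e^{c\sqrt j}\lambda^\kappa$. With \eqref{eq:Wup}, this proves item 2. In case (II), for any large $\lambda$ take the largest admissible $j$. Then $j\sim T/\ln2$ and $r_j\leq C\rho\,T^{-cK}$, with $c$ independent of $K$. So $N\geq T^2\lambda^\kappa$ if $K$ is large, which proves item 3.\qed

\section{Proof of Theorem \ref{th:meas}}\label{sec:meas}

In this section $b<2$ is any upper bound for $\alpha$. In the slab $(v,2v)$ we use the lengths
$$
\ell_0=\lambda^{-1/2}v^{b/2},\qquad\ell_1=\ell_0\,v^{k(b-a)/2},\qquad\text{which satisfy}\qquad\frac v{\ell_0\ell_1^n}=\lambda^pv^{1-\theta}.
$$

\begin{lemma}\label{le:aniso}
Let $Q$ be a dyadic cube on which $a\leq\alpha\leq b$, and let $v_0\leq1$ be a power of $2$. For large $\lambda$,
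$\NN_{(0,v_0)\times Q}(\lambda)\leq C\lambda^p\int_{c\rho}^{v_0}u^{-\theta}du$.
\end{lemma}

\begin{proof}
By \eqref{eq:hardy}, the region below a small multiple of $\rho$ contributes nothing. Cut each remaining dyadic slab into boxes $I\times Q'$ with sides comparable to $c_1\ell_0$ and $c_1\ell_1$. On such a box the weight of $q$ is comparable to $w=v^{-k\alpha(y)}$, and the mass is at most $Cv^{-b}w$. Let $f$ have mean zero on the box, and write it as its mean over $I$ plus a remainder. Poincar\'e's inequality, in $y$ for the first part and in $u$ for the second, gives
$$
\int wf^2\leq Cc_1^2\Big(\ell_1^2\,\frac{\sup w}{\inf w}\int w|\nabla_yf|^2+\ell_0^2\int w|\partial_uf|^2\Big)\leq Cc_1^2\,\frac{v^b}\lambda\int w|\nabla f|^2 .
$$
For small $c_1$ each box contributes at most one eigenvalue. Counting the boxes proves the lemma.
\end{proof}

With \eqref{eq:int}, this gives $N=O(\Theta)$. If $\theta<1$, letting $\lambda\to+\infty$ and then $v_0\to0$ gives the classical Weyl law.

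The same argument proves Theorem \ref{th:main} when $b<\alpha_c$. If $n=1$, then $\theta=b<1$. If $\alpha$ is continuous, then $\theta<1$ on each sufficiently small cube, with the bounds of $\alpha$ on that cube.

We turn to item 2. For a measurable $F\subset M$, let $\alpha=b$ on $F$ and $\alpha=a$ elsewhere. With the measure of the symmetric difference as distance, these sets form a complete metric space. Let $O_j$ consist of those for which $N(\lambda)>j\,e(\lambda)\Theta(\lambda)$ for some $\lambda>j$. It is open, since both forms depend continuously on $F$ on any finite-dimensional space of test functions. By Baire's theorem it suffices to show that $O_j$ is dense.

Given $F$ and an arbitrarily small cube $Q$, replace $F\cap Q$ by
$$
F_r=\{y\in Q\ :\ y_i/r\in[0,\tfrac12]+\Z\text{ for all }i\}.
$$
Let $\phi(0)=0$, with $\phi'=0$ on $[0,\frac12]+\Z$ and $\phi'=2$ elsewhere. For a test function $f$ on $(0,1)\times Q$, set $f_r(u,y)=f(u,r\phi(y_1/r),\dots,r\phi(y_n/r))$. Then $f_r\to f$ uniformly as $r\to0$, and $\nabla_yf_r=0$ on $F_r$. Hence
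$$
\limsup_{r\to0}\frac{q(f_r)}{\|f_r\|^2}\leq C\,\frac{\int(u^{-kb}|\partial_uf|^2+u^{-ka}|\nabla_yf|^2)}{\int u^{-pb}f^2}.
$$
If $C_1$ is large, the right-hand side is smaller than $\lambda$ for a bump function on a box of the slab $(v,2v)$ with sides $C_1\ell_0$ and $C_1\ell_1$. For large $\lambda$, the slabs with $v\geq C\rho$ contain at least $c|Q|\Theta(\lambda)$ disjoint boxes of this kind. Choose $\lambda>j$ so large that $je(\lambda)<c|Q|$, and then $r$ small. The functions $f_r$ have disjoint supports, so the modified set belongs to $O_j$.\qed

\appendix
\section{Appendix}

\subsection{Homogenization on a regular cube}\label{app:hom}

\begin{proof}[Proof of Lemma \ref{le:hom}.]
\emph{Step 1: correctors.}
Let $e_0,\dots,e_n$ be the canonical basis, and let $\varphi_l\in H^1_0(Q)$ be the minimizer for $\xi=e_l$. Let $\varphi_l^*$ be obtained by gluing the minimizers on the subcubes $Q'$ of side $\eta$. Their energies differ by at most $H\eta^2$, so the Euler-Lagrange equation gives $\|\nabla(\varphi_l-\varphi_l^*)\|_2\leq H\eta$. By Poincar\'e's inequality on $Q$ and on the subcubes, $\|\varphi_l\|_2\leq H^C\eta$.

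The field $\Xi_l=\mathbf A(e_l+\nabla\varphi_l)-\ba(Q)e_l$ is divergence free in $\Omega$. The mean of $\mathbf A(e_l+\nabla\varphi_l^*)$ on $Q'$ is $\ba(Q')e_l$. So, up to an error $H^C\eta$ in $L^2$, the field $\Xi_l$ has mean zero on each $Q'$. Hence $|\int\Xi_l\cdot V|\leq H^C\eta\|V\|_{H^1}$ for every vector field $V$.

Denote the two energy forms by $q$ and $\bar q$. For $w\in C_0^\infty(\Omega)$ put $\tilde w=w+\sum\varphi_l\partial_lw$. For $f\in H^1(\Omega)$, an integration by parts gives
$$
q(\tilde w,f)-\bar q(w,f)=\sum_l\int\Big(\phi\,\varphi_l\,\mathbf A\nabla\partial_lw\cdot\nabla f-f\,\Xi_l\cdot\nabla(\phi\,\partial_lw)\Big).
$$
This is $O(H^C\eta\|w\|_{C^3}\|f\|_{H^1})$. Taking $f=\tilde w$, and integrating by parts in $\bar q(w,\tilde w-w)$, we also get $q(\tilde w)=\bar q(w)+O(H^C\eta\|w\|_{C^3}^2)$.

\smallskip\noindent
\emph{Step 2: transfer of test functions.}
Let $\sigma=\eta^{1/(2n+9)}$, and let $\zeta$ be a mollifier at scale $\sigma$ whose Fourier transform takes values in $[0,1]$. For $f\in H^1_0(Z)$ let $w=\zeta*f\in C_0^\infty(\Omega)$. Then $\|w\|_{C^3}\leq C\sigma^{-n-4}\|f\|_2$ and $\|w-f\|_2\leq\sigma\|f\|_{H^1}$. All the relations below hold up to errors $O(H^C\sigma\|f\|_{H^1}^2)$.

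The commutator of the convolution with $\sqrt\phi$ has norm at most $H^C\sigma$. So Plancherel's formula gives $\bar q(w)\leq\bar q(w,f)\leq\bar q(f)$. By Step 1,
$$
q(\tilde w)\leq\bar q(f),\qquad q(f)\geq2q(\tilde w,f)-q(\tilde w)\geq\bar q(w).
$$
By \eqref{eq:mass}, the four masses $\int\varrho f^2$, $\int\bar\varrho f^2$, $\int\bar\varrho w^2$ and $\int\varrho\tilde w^2$ agree.

Finally $\|f\|_{H^1}^2\leq H^C\min(q(f),\bar q(f))$. So, on a space where either Rayleigh quotient is smaller than $E\leq H$, the errors are relative errors of size $H^C\sigma$ for both the energy and the mass. The linear map $f\mapsto w$, respectively $f\mapsto\tilde w$, is then injective and increases the Rayleigh quotient by a factor at most $1+H^C\sigma$.
\end{proof}

\subsection{Constant-exponent cells}\label{app:model}

\begin{proof}[Proof of Lemma \ref{le:model}.]
We separate variables as in \cite{CDHT}. After a linear change of $x$ and $z$, we may take $\lambda=1$ and $h=|dz|^2$. On $(1/S,S)\times(\R/S'\Z)^n$, the Fourier mode $\xi$ gives the Dirichlet operator
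$-\partial_x^2+\frac{\beta n(\beta n+4)}{16x^2}+|\xi|^2x^\beta$.
Let $n_S(\xi)$ be its number of eigenvalues smaller than $1$. This function is bounded, compactly supported and nonincreasing in $|\xi|$. As $S'\to+\infty$, the counting function divided by $S'^n$ therefore tends to $A_S=(2\pi)^{-n}\int n_S$.

The limit is the same on the box $(1/S,S)\times(0,S')^n$ with Dirichlet conditions. Indeed, a quadratic partition of unity at distance $\sqrt{S'}$ from the lateral boundary shifts the energy by $O_S(1/S')$. The boundary layer carries $O_S(S'^{\,n-1/2})$ eigenvalues, and the limit is left continuous in the energy.

As $S\to+\infty$, $n_S(\xi)$ increases to $\#\{i:|\xi|^{4/(2+\beta)}\nu_i<1\}$ for $\xi\neq0$. So $A_S$ increases to $A(\beta,n)$. Packing translates of $Z$ in a large torus gives the upper bound.

For the lower bound, fix $\eps>0$ and a box with at least $(A(\beta,n)-\eps)S'^n$ eigenvalues below $1$. Under the stated assumptions, $Z$ eventually contains $(1/S,S)\times\Pi$, where $\Pi$ is a parallelepiped of volume $(1-o(1))\vol_h(Q)$ whose inradius tends to $+\infty$. Packing it with translates of the fixed box concludes the proof.
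\end{proof}

\end{document}
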